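\documentclass[11pt]{amsart}

\newcommand{\BZ}{{\mathbf Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CX}{{\mathcal X}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\li}{li}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title{Carmichael numbers with a second Korselt base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational number $v/u$ is a Korselt base of a squarefree composite integer $n$ if $up-v$ divides $un-v$ for every prime divisor $p$ of $n$. The integers with base $1$ are the Carmichael numbers. We show that every rational number is a Korselt base of infinitely many Carmichael numbers, and we give a power lower bound for their number. This extends the recent solution of Williams's problem, which is the case of the base $-1$. The proof uses two recently announced theorems, one on smooth shifted primes and one on zeros of Dirichlet $L$-functions.
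\end{abstract}

\maketitle

\section{Introduction}

Korselt's criterion says that the Carmichael numbers are the squarefree composite $n$ such that $p-1$ divides $n-1$ for each prime $p$ dividing $n$. Alford, Granville, and Pomerance~\cite{agp} proved that there are infinitely many, building on an argument of Erd\H{o}s~\cite{erdos}, and they asked about variants of the criterion with other shifts. Let $\alpha=v/u$ be a rational number in lowest terms, with $u>0$. Following \cite{bep} and \cite{ghanmi}, we call $\alpha$ a {\it Korselt base\/} of a squarefree composite $n$ if
$$up-v \mid un-v \qquad\text{for every prime } p\mid n.$$
Every such $n$ has the base $0$. The integers with base $-1$ are the Lucas--Carmichael numbers, and Wright~\cite{wright} showed that they too are infinite in number.

It is much harder to prescribe two nonzero bases at once. Williams~\cite{williams} asked in 1977 whether a Carmichael number can have the base $-1$, and a heuristic argument of Pomerance~\cite{pomerance} predicts that many do. This has just been proved in~\cite{W}, where an independent proof by Ivanov is also reported. The same heuristic applies to any other second base. We prove that its prediction of infinitely many examples is always correct.

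\begin{theorem}
\label{main}
There is an absolute constant $c>0$ with the following property. For every rational number $\alpha$ there are arbitrarily large $X$ such that at least $X^c$ Carmichael numbers up to $X$ have $\alpha$ as a Korselt base.
\end{theorem}

For instance, for each integer $a$ there are infinitely many squarefree composite $n$ with $p-1\mid n-1$ and $p-a\mid n-a$ for all $p\mid n$. To our knowledge, infinitude was not known for any $\alpha$ other than $0$ and $\pm1$.

Besides published results, we use the following two theorems. Both come from recent preprints of OpenAI, and Theorem~\ref{main} depends on them.

\begin{theoremA}[{\cite[Section 1]{PD}}]
For every fixed $\kappa\in(0,1]$, the number of primes $p\le x$ such that $p-1$ has no prime factor exceeding $x^\kappa$ is asymptotic to $\rho(1/\kappa)\pi(x)$, where $\rho$ is Dickman's function.
\end{theoremA}

\begin{theoremB}[\cite{QRH}]
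No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theoremB}

As in Erd\H{o}s's argument, we look for $n$ among the subset products of a set of primes for which $p-1$ and $up-v$ divide a common modulus. The unit group of our modulus may have an enormous exponent, so the zero-sum theorem used in~\cite{agp} does not apply. There is also a difficulty that is absent when $\alpha=\pm1$. If an integer $s$ divides $up-v$ for all the primes we use, then the number of prime factors of $n$ must be $1$ modulo the order of $\alpha$ modulo $s$, and this order may far exceed the number of primes available. So the large factors of $up-v$ have to vary. We add them to the modulus a few at a time, and we show that each addition reduces a weighted count of the characters that obstruct equidistribution. Character sums have been used to control such subset products by Larsen~\cite{larsen}. We also adjoin one prime $p_0$ that is unlike the others and make the product of the others congruent to $1$ modulo its shifts, a device that appears in~\cite[Section~5]{howe}.

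One expects that any finite set of bases can be prescribed. We have not been able to prove this for three nonzero bases, nor for a pair of nonzero bases that does not include~$1$.

\begin{conventions}
The letters $p$, $q$, and $\ell$ denote primes. An integer is {\it $z$-smooth\/} if its prime factors are at most $z$, and its {\it $z$-smooth part\/} is its largest $z$-smooth divisor. The parameter $x$ is large in terms of $\alpha$ and all constants, and $\LL=\log x$. For a Dirichlet character $\chi$ and a finite set $P$ of primes we put
$$D_P(\chi)=\sum_{p\in P}|\chi(p)-1|^2 .$$
Note that $D_P(\chi\chi')^{1/2}\le D_P(\chi)^{1/2}+D_P(\chi')^{1/2}$.
\end{conventions}

\section{Proof of the Theorem}
\label{S-proof}

Every Carmichael number has the bases $0$ and $1$, so from now on we assume $\alpha\ne0,1$. Put
$$f(n)=un-v\qquad\text{and}\qquad m(p)=(p-1)f(p).$$
A squarefree composite $n$ has both $1$ and $\alpha$ as Korselt bases provided that
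\begin{equation}
\label{goal}
n\equiv p \bmod m(p)\qquad\text{for every } p\mid n.
\end{equation}
In this section we deduce the theorem from the following statement, which is proved in the rest of the paper.

\begin{proposition}
\label{key}
There is an absolute constant $\kappa>0$ such that for every large $x$ there are an integer $M\ge x^\kappa$, a prime $p_0$ with $x<p_0\le e^M$, a set $P$ of at least $M^3$ primes up to $x$, an integer $L\le e^M$ divisible by no element of $P$, and a class $g\in(\BZ/L\BZ)^*$, with these properties\textup{:}
\begin{enumerate}
\item[(a)] if $n_0$ is a product of distinct elements of $P$ and $n_0\equiv g\bmod L$, then $n=p_0n_0$ satisfies \eqref{goal}\textup{;}
\item[(b)] every character $\chi$ modulo $L$ either is trivial on $P\cup\{g\}$ or satisfies $D_P(\chi)\ge M^3$.
\end{enumerate}
\end{proposition}

Select each element of $P$ independently with probability $1/M$, and let $n_0$ be the product of the selected primes. The probability that $n_0\equiv g\bmod L$ is
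$$\frac1{\varphi(L)}\sum_{\chi\bmod L}\overline\chi(g)\prod_{p\in P}\Bigl(1+\frac{\chi(p)-1}{M}\Bigr).$$
A character that is trivial on $P\cup\{g\}$ contributes $1$ to the sum. When $|z|=1$ we have
$$|1+(z-1)/M|^2=1-M^{-1}(1-M^{-1})|z-1|^2,$$
so by (b) any other character contributes at most $e^{-M^2/4}$ in absolute value. The probability is therefore at least $e^{-M}-e^{-M^2/4}$.

Let $\mu=\#P/M\ge M^2$. By Chernoff's inequality, the number of selected primes lies in $[\mu/2,2\mu]$ except with probability at most $2e^{-\mu/8}$. Any one set of at least $\mu/2$ primes is selected with probability at most $M^{-\mu/2}$. Hence at least $\frac12e^{-M}M^{\mu/2}\ge x^{\kappa\mu/3}$ of the products $n_0\equiv g\bmod L$ have between $\mu/2$ and $2\mu$ prime factors. The corresponding integers $p_0n_0$ are squarefree, composite, and at most $X=x^{3\mu}$, and they satisfy~\eqref{goal}. This proves Theorem~\ref{main} with $c=\kappa/9$.

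\section{A supply of primes}
\label{S-supply}

Put $w=\LL^{50}$ and $F=\exp(\sqrt\LL)$. Let $W$ be the largest power of $|u-v|$ not exceeding $\LL$, with $W=1$ if $|u-v|=1$. Call a prime $p\le x$ {\it typical\/} if
\begin{enumerate}
\item[(T1)] $p>x/\LL$;
\item[(T2)] $f(p)$ is not divisible by $q^2$ for any $q>w$;
\item[(T3)] the $w$-smooth parts of $f(p)$, and of $q-1$ for each $q\mid f(p)$, are at most $F$;
\item[(T4)] for each $q\mid u-v$, the power of $q$ in $m(p)$ divides $W$.
\end{enumerate}
All but $o(\pi(x))$ primes are typical. This is clear for (T1) and (T2), and for (T4) it follows from the prime number theorem for fixed moduli. For (T3), note that $O(x\LL/r)$ of the integers $f(p)$ are divisible by a given $r$ or by a prime $q\equiv1\bmod r$. By Rankin's method, the sum of $1/r$ over the $w$-smooth $r>F$ is at most $F^{-1/\log w}(\log w)^{O(1)}$, which is smaller than any fixed power of $1/\LL$.

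\begin{lemma}
\label{supply}
There is an absolute constant $\sigma\in(0,1/1000]$ with the following property. For every positive integer $B$ there is a $\kappa>0$, depending only on $B$, such that for every large $x$ there is a $y\in[x^\kappa,x^{\sigma/(2B)}]$ for which at least $x/\LL^2$ typical primes $p$ satisfy\textup{:}
\begin{enumerate}
\item[(i)] $p-1$ is $y$-smooth\textup{;}
\item[(ii)] $f(p)$ has at least $B$ prime factors in $(y,y^2]$\textup{;}
\item[(iii)] the $x^\sigma$-smooth part of $f(p)$ is at most $x^{1/100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\kappa=\sigma/(2^hB)$, where $\sigma$ and the integer $h$ are chosen below. We will dominate the primes of Theorem~A by a sieve weight, losing only a factor that is independent of $\kappa$.

Let $\lambda_d$ be the upper bound sieve weights of dimension $1$ and level $x^{1/5}$ for the odd primes below $x^{1/10}$, as in \cite[Fundamental Lemma~6.3]{IK}; thus $|\lambda_d|\le1$. If $n-1$ is an $x^\kappa$-smooth integer in $[1,x]$, put $\nu(n)=\sum_{d\mid n}\lambda_d$, and otherwise put $\nu(n)=0$. Then $\nu\ge0$, and $\nu(p)=1$ for each typical $p$ with $p-1$ being $x^\kappa$-smooth.

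Let $\Psi(r,a)$ and $\Psi_r$ count the $x^\kappa$-smooth integers up to $x$ that are congruent to $a$ modulo $r$, and that are coprime to $r$, respectively. The Bombieri--Vinogradov theorem for smooth numbers (see \cite[Theorem~1]{harper}) gives
\begin{equation}
\label{BV}
\sum_{r\le x^{2/5}}\max_{(a,r)=1}\Bigl|\Psi(r,a)-\frac{\Psi_r}{\varphi(r)}\Bigr|\ll_{A,\kappa}\frac{x}{\LL^A}
\qquad\text{for every }A.
\end{equation}
Let $r\le x^{1/5}$ be a product of at most $2B$ distinct primes exceeding $w$, with $r=1$ allowed. Then $r$ is coprime to $uv(u-v)$. So the conditions $d\mid n$ and $r\mid f(n)$ are incompatible if $(d,r)>1$, and otherwise they put $n-1$ in one reduced class modulo $dr$. We apply~\eqref{BV}, in which each modulus occurs $O(\LL^{2B})$ times. We then replace $\Psi_{dr}$ by $\Psi_d$ and drop the condition $(d,r)=1$, at a cost of $O(x\LL/(w\varphi(r)))$. The result is
\begin{equation}
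\label{level}
\sum_r\Bigl|\sum_{n:\ r\mid f(n)}\nu(n)-\frac Z{\varphi(r)}\Bigr|\ll\frac x{\LL^{10}},
\qquad\text{where } Z=\sum_d\frac{\lambda_d\Psi_d}{\varphi(d)}.
\end{equation}
With $j$ running over the $x^\kappa$-smooth integers up to $x$, the fundamental lemma gives
$$Z=\sum_j\sum_{(d,j)=1}\frac{\lambda_d}{\varphi(d)}\ll\frac1\LL\sum_j\frac j{\varphi(j)}\ll\rho(1/\kappa)\frac x\LL .$$
The last step follows from Dickman's theorem on writing $j/\varphi(j)$ as the sum of $1/\varphi(i)$ over the squarefree $i\mid j$. In this display the implied constants are absolute once $x$ is large.

Now choose $n$ at random with probability proportional to $\nu(n)$. By Theorem~A, there is an absolute $K\ge1$ such that $n$ is a typical prime with probability at least $1/K$. By~\eqref{level}, the events $r\mid f(n)$ have probabilities $1/\varphi(r)$, with errors whose sum is $o(1)$.

Set $\sigma=1/(1000K)$. The sum of $\log q$ over the $q\mid f(n)$ with $w<q\le x^\sigma$ has mean $(\sigma+o(1))\LL$, so it exceeds $\LL/200$ with probability at most $1/(4K)$. A typical prime for which it does not exceed $\LL/200$ satisfies (iii).

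For $0\le j<h$ let $y_j=x^{2^j\kappa}$, and let $Z_j$ be the number of sets of $B$ prime divisors of $f(n)$ in $(y_j,y_j^2]$. These intervals are disjoint. The mean of $Z_j$ tends to $\beta=(\log2)^B/B!$, the mean of $Z_iZ_j$ tends to $\beta^2$ when $i\ne j$, and the mean of $Z_j^2$ is bounded in terms of $B$ alone. By Chebyshev's inequality, if $h$ is large in terms of $B$ then all the $Z_j$ vanish with probability at most $1/(4K)$.

So with probability at least $1/(2K)$, the integer $n$ is a typical prime satisfying (i)--(iii) with $y$ equal to one of the $y_j$. There are $\gg_\kappa\pi(x)$ such primes, and we take the most frequent $y_j$.
\end{proof}

We apply the lemma with $b=\lceil2/\sigma\rceil$ and $B=1300b$. This fixes the absolute constant $\kappa$ and the number $y$. Put
$$M=\lceil y^5\rceil,\qquad H=M^{8b+1},\qquad N=H^{23},$$
so that $N\le y^{B-1}\le x^{\sigma/2}$. For each prime supplied by the lemma we fix a factorization
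$$f(p)=s(p)\,d(p)\,k(p),$$
where $d(p)$ is a product of $B$ primes from $(y,y^2]$ and $k(p)$ is the product of the prime factors exceeding $x^\sigma$. Then $s(p)d(p)\le x^{1/100}$, and $k(p)$ is squarefree with $1<k(p)<x/\LL$. At most $2x/s$ of the primes have $s(p)=s$, and at most $2x/(sk)$ have both $s(p)=s$ and $k(p)=k$.

\section{Blocks of primes}
\label{S-blocks}

We first restrict $s(p)$ to two values whose greatest common divisor is small. Say that $(s,a)$ is {\it popular\/} if at least $x/(s\LL^5)$ of our primes have $s(p)=s$ and $p\equiv a\bmod W$. The unpopular pairs account for at most $x/\LL^3$ primes, so the sum of $1/s$ over the popular pairs is at least $1/(4\LL^2)$. Write $s=s_0s'$, where $s_0$ is the $w$-smooth part of $s$. For some $s_0$ and $a$, the sum of $1/s'$ over the popular pairs $(s_0s',a)$ is at least $1/(4\LL^4)$. Let $s_1'$ be one of these $s'$. Those that have a prime factor in common with $s_1'$ contribute at most $\LL^2/w$ to the sum, so one of them, say $s_2'$, is coprime to $s_1'$. Put $s_i=s_0s_i'$.

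Let $\CP_i$ consist of our primes with $s(p)=s_i$, with $p\equiv a\bmod W$, and with $p-1$ coprime to $s_1's_2'$. A common divisor of $p-1$ and $f(p)$ divides $u-v$, so the last condition can fail only at a prime factor of $s'_{3-i}$, and it excludes at most $2x\LL/(s_iw)$ primes. Let $\CP=\CP_1\cup\CP_2$. We claim that there is an integer $t$ with
\begin{equation}
\label{target}
t\equiv p\bmod m(p)\qquad\text{for all }p\in\CP .
\end{equation}
It is enough to show that $p\equiv p'\bmod q^j$ whenever $q^j$ divides both $m(p)$ and $m(p')$. If $q\mid u-v$ this follows from (T4). Otherwise $q^j$ divides exactly one of $p-1$ and $f(p)$, and likewise for $p'$. If it divides both $p-1$ and $p'-1$, or both $f(p)$ and $f(p')$, we are done. If $q$ divided $p-1$ and $f(p')$, then $q\le y$ and so $q\mid s(p')$. But $q\nmid s_1's_2'$ by the definition of $\CP_i$, and $q\nmid s_0$ because $q\nmid f(p)$. This proves the claim. Note that $t$ is coprime to every $m(p)$.

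Divide the primes of $\CP_i$ with a given value of $k(p)$ into sets of size $N$, discarding any remainder, and let $\CB_i$ be the family of all the resulting sets. There are $O(x/(s_iy^B))$ values of $k(p)$, so few primes are discarded and
\begin{equation}
\label{size}
N\,\#\CB_i\ge x/(2s_i\LL^5).
\end{equation}
Hence a given value $k$ belongs to a proportion at most $4\LL^5/k$ of $\CB_i$. In particular, for almost all pairs in $\CB_1\times\CB_2$ the two values of $k$ are coprime. We call such a pair a {\it block}, and we also regard it as a set $C$ of $2N$ primes. Let $k(C)$ be the product of its two values of $k$. This is a squarefree integer less than $x^2$, with at most $b$ prime factors, all greater than $x^\sigma$.

Let $\theta(C)$ be the $w$-smooth part of $\varphi(k(C))$. By (T3) we have $\theta(C)\le F^b$. So there is a $\Delta\le F^b=x^{o(1)}$ such that the family $\CB$ of blocks with $\Delta\le\theta(C)<2\Delta$ makes up a proportion at least $1/\LL$ of $\CB_1\times\CB_2$. For a uniformly random $C\in\CB$, and for any $k$, $q$, and $\ell$, we obtain in turn
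\begin{equation}
\label{spread}
\begin{gathered}
\Pr\bigl(k(C)=k\bigr)\le\frac{\LL^{12}}k,\qquad
\Pr\bigl(q\mid k(C)\bigr)\le\frac{3\LL^{13}}q,\\
\Pr\bigl(\ell\mid\varphi(k(C))\bigr)\le\frac{6\LL^{14}}\ell .
\end{gathered}
\end{equation}

We use Theorem~B only through two standard consequences of the explicit formula (see \cite[Chapters 19 and 20]{davenport}). For $\chi$ nonprincipal modulo $r$, and for $(a,r)=1$, we have
\begin{equation}
\label{qrh}
\begin{gathered}
\sum_{p\le z}\chi(p)\ll z^{7/8}\log^2(rz),\\
\pi(z;r,a)=\frac{\li z}{\varphi(r)}+O\bigl(z^{7/8}\log^2(rz)\bigr).
\end{gathered}
\end{equation}

\begin{lemma}
\label{detect}
Let $\chi$ be a character of modulus at most $\exp(x^{1/200})$ and order greater than $H^7$. Then for all but a proportion $H^{-1/2}$ of the blocks $C\in\CB$ we have $D_C(\chi^j)\ge H^{19}/8$ for every $j$ with $1\le j<H$.
\end{lemma}

\begin{proof}
The primes of $\CP_i$ lie in one reduced class modulo $Q_i=\lcm(s_i,W)$. Let $o_i$ be the least positive integer such that the conductor of $\chi^{o_i}$ divides $Q_i$. The conductor of $\chi^{o_1o_2}$ divides $(Q_1,Q_2)=\lcm(s_0,W)$, which is less than $H$. So $\chi$ has order at most $Ho_1o_2$, and we may fix an $i$ with $o_i>H^3$. If $0<|l|<H^3$, then no twist of $\chi^l$ by a character modulo $Q_i$ is principal. By~\eqref{qrh}, the sum of $\chi^l(p)$ over the primes $p\le x$ in our class is then at most $x^{9/10}$ in absolute value.

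Let $1\le j<H$. If $|\chi^j(p)-1|\le1/(2H^2)$, then the average of $\chi^{jl}(p)$ over $0\le l<H^2$ has absolute value at least $1/2$. Squaring and summing over the class, we find that the number of such $p\in\CP_i$ is at most
$$4\Bigl(\frac{2x}{s_iH^2}+x^{9/10}\Bigr)\le\frac{9x}{s_iH^2}.$$
So at most $9x/(s_iH)$ primes of $\CP_i$ have this property for some $j$. By~\eqref{size}, they fill more than half of at most a proportion $36\LL^5/H$ of the sets in $\CB_i$. These sets occur in a proportion at most $36\LL^6/H$ of $\CB$. Every other block satisfies $D_C(\chi^j)\ge N/(8H^4)$ for all $j$ in the range.
\end{proof}

\section{Choosing the prime $p_0$}
\label{S-prime}

Our argument will not eliminate characters of small prime order. We choose $p_0$ so that they do no harm.

Let $\Lambda_0$ be the least common multiple of the numbers $m(p)/k(p)$ for $p\in\CP$. Its prime factors are at most $y^2$ or divide $s_1s_2$, so $\Lambda_0$ is $x^\sigma$-smooth and $\log\Lambda_0\le2\LL(y^2+\LL)=o(y^3)$. Choose $p_0$ uniformly among the primes in $(e^{y^3},2e^{y^3}]$ that are congruent to $t$ modulo $\Lambda_0$. Let $\CB'$ be the set of $C\in\CB$ for which the order of $t/p_0$ modulo $k(C)$ has no prime factor up to $w$.

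By~\eqref{qrh}, a given block lies in $\CB'$ with probability $(1+o(1))/\theta(C)$. If $k(C)$ and $k(C')$ are coprime, then $C$ and $C'$ both lie in $\CB'$ with probability $(1+o(1))/(\theta(C)\theta(C'))$. These estimates are uniform, and by~\eqref{spread} the pairs that are not coprime form a proportion at most $x^{-\sigma/2}$ of all pairs. Chebyshev's inequality shows that with probability $1-o(1)$ we have
\begin{equation}
\label{dense}
\#\CB'\ge\#\CB/(3\Delta).
\end{equation}
Say that an ordered pair $(C,C')$ is {\it linked\/} if $\varphi(k(C))$ and $\varphi(k(C'))$ have a common prime factor greater than $w$. By~\eqref{spread}, the proportion of linked pairs in $\CB$ is at most $6\LL^{-35}$. So the expected number of linked pairs in $\CB'$ is at most $7\LL^{-35}(\#\CB/\Delta)^2$. We may therefore fix $p_0$ so that \eqref{dense} holds and there are at most $\LL^{-30}(\#\CB')^2$ linked pairs in $\CB'$. It follows that
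\begin{equation}
\label{rare}
\#\{C\in\CB':\ell\mid\varphi(k(C))\}\le\LL^{-15}\,\#\CB'\qquad\text{for every }\ell>w .
\end{equation}

Say that a character $\chi$ is {\it quiet\/} on a set $A$ of primes if $D_A(\chi)\le H^{15}$. Say that a prime $\ell$ is {\it exceptional\/} if some character of order $\ell$ and modulus at most $e^M$ is quiet on all but a proportion at most $\LL^{-2}$ of the blocks in $\CB'$.

There are fewer than $h=\lceil2\LL\rceil$ exceptional primes. For otherwise let $\chi$ be the product of characters belonging to $h$ of them. Its modulus is at most $e^{hM}$ and its order is at least $2^h>H^7$. Also $D_C(\chi)\le h^2H^{15}$ for at least half of the blocks in $\CB'$. By~\eqref{dense} these form a proportion $x^{-o(1)}$ of $\CB$, which contradicts Lemma~\ref{detect}.

Remove from $\CB'$ every block $C$ for which $\varphi(k(C))$ has an exceptional prime factor greater than $w$. Remove also every $C$ for which a prime factor of $m(p_0)$ divides $k(C)$ or belongs to $C$. Call the remaining family $\CB''$. By~\eqref{rare}, the first removal takes a proportion at most $2\LL^{-14}$ of $\CB'$. There are $O(y^3)$ prime factors of $m(p_0)$, and a block containing $p$ has $k(p)\mid k(C)$. So by \eqref{spread} and \eqref{dense} the second removal takes a proportion at most $y^3x^{-\sigma+o(1)}$. Thus
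\begin{equation}
\label{kept}
\#\CB''\ge(1-3\LL^{-14})\,\#\CB' .
\end{equation}
Put $\Lambda=\lcm(\Lambda_0,m(p_0))$. Then $\log\Lambda\le3y^3$, and $\Lambda$ is coprime to $k(C)$ for all $C\in\CB''$. No prime belonging to a block of $\CB''$ divides $\Lambda$ or any $k(C)$.

\section{Adding a prime to the modulus}
\label{S-adding}

The next lemma says that, for most primes $q$, a character of large order modulo $q$ cannot be a component of a character that is close to $1$ on a given large set.

\begin{lemma}
\label{blocking}
Let $Y$ and $T$ be positive integers, let $A$ be a set of at least $120M^2Y^2T$ primes up to $x$, and let $L\le e^M$ be divisible by none of them. Say that a prime $q\le x$, with $q\nmid L$ and $q\notin A$, is \emph{bad for $L$} if $D_A(\chi\psi)\le T$ for some character $\chi$ modulo $L$ and some character $\psi$ modulo $q$ of order greater than $Y$. Then
$$\sum_{q\text{ bad for }L}\frac1q\le\frac{4M\LL}Y .$$
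\end{lemma}

\begin{proof}
Choose $2M$ elements of $A$ independently and uniformly. Let $U$ be the product of the first $M$ and $V$ the product of the others, and let $\CE$ be the event $U\equiv V\bmod L$. Write $a(\eta)$ for the average of a character $\eta$ over $A$, and put $S_j=\sum_{\chi\bmod L}|a(\chi)|^{2j}\ge1$. Then $\Pr(\CE)=S_M/\varphi(L)$. If one of the $2M$ primes is specified, the probability of $\CE$ is at most $S_{M-1}/\varphi(L)$. By H\"older's inequality,
$$S_{M-1}\le\varphi(L)^{1/M}S_M^{1-1/M}\le eS_M .$$
So, given $\CE$, each of the $2M$ primes takes any one value with probability at most $e/\#A$.

Let $q$ be bad, with characters $\chi$ and $\psi$. Given $\CE$, the mean of $|\chi\psi(p)-1|$ at each of the $2M$ primes is at most $e(T/\#A)^{1/2}\le1/(4MY)$. On $\CE$ we have $\chi(U/V)=1$. Hence for $0\le j<Y$ the conditional mean of $\psi^j(U/V)$ is within $1/2$ of $1$. For an arbitrary character $\psi'$ modulo $q$, the conditional mean of $\psi'(U/V)$ equals
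$$S_M^{-1}\sum_{\chi'\bmod L}|a(\chi'\psi')|^{2M},$$
which is nonnegative. Averaging over $\psi'$, we get
$$\Pr(q\text{ divides }U-V\mid\CE)\ge Y/(2q).$$

On the other hand, $\Pr(U=V)\le M!/(\#A)^M\le e^{-2M}$, so $\Pr(U=V\mid\CE)\le e^{-M}\le1/x$. If $U\ne V$, then $U-V$ has at most $M\LL/\log2$ prime factors. So the conditional mean of the number of primes $q\le x$ dividing $U-V$ is at most $2M\LL$, and the lemma follows.
\end{proof}

\section{Constructing the modulus}
\label{S-modulus}

Let $J_0=\lceil y^4\rceil$ and $J=\lceil4\LL\rceil J_0$. Choose $C_1,\ldots,C_J$ independently and uniformly from $\CB''$, and put
$$k_j=k(C_j),\qquad P_j=C_1\cup\cdots\cup C_j,\qquad L_j=\lcm(\Lambda,k_1,\ldots,k_j).$$
We have $J\le M$ and $x^2L_J\le e^M$. Characters modulo $L_J$ do not vanish on any block of $\CB''$.

\begin{lemma}
\label{torsion}
With probability $1-o(1)$, there is no character modulo $L_J$ that is quiet on $P_{J_0}$ and whose order is a nonexceptional prime in $(w,H^7]$.
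\end{lemma}

\begin{proof}
Fix such a prime $\ell$, and let $I$ be the set of $i\le J$ with $\ell\mid\varphi(k_i)$. By \eqref{rare} and \eqref{kept}, the size of $I$ is binomial with mean at most $10J_0\LL^{-14}$. So $\#I\le J_0\LL^{-10}$ except with probability at most $e^{-y}$. We condition on such a set $I$ and on the blocks $C_i$ for $i\in I$. The other blocks are then independent and uniform among the $C\in\CB''$ with $\ell\nmid\varphi(k(C))$.

A character of order $\ell$ modulo $L_J$ is induced from the least common multiple of $\Lambda$ and the $k_i$ with $i\in I$. This modulus is now fixed, and it is at most $\exp(J_0\LL^{-8})$. Take a character of order $\ell$ to this modulus. Since $\ell$ is not exceptional, \eqref{rare} and \eqref{kept} show that it is quiet on each remaining block with probability at most $1-\LL^{-2}/2$. So it is quiet on $P_{J_0}$ with probability at most $\exp(-J_0\LL^{-2}/4)$. Summing over the characters, we find that the total probability of failure at $\ell$ is at most $2e^{-y}$. There are fewer than $x$ values of $\ell$.
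\end{proof}

\begin{lemma}
\label{descent}
With probability $1-o(1)$, there is a $j$ with $J_0\le j<J$ such that every character modulo $L_j$ that is quiet on $P_j$ has order at most $H^7$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{blocking} with $A=C_1$, $Y=M^4$, and $T=3MH^{18}$. Let $J_0\le j<J$. If some character modulo $L_j$ of order greater than $H^7$ is quiet on $P_j$, choose one, depending only on $C_1,\ldots,C_j$, and call it $\chi_j$. Consider these conditions on $C_{j+1}$:
\begin{enumerate}
\item[(i)] if $\chi_j$ is defined, then $D_{C_{j+1}}(\chi_j^i)\ge4T$ for $1\le i<H$;
\item[(ii)] no prime $q\mid k_{j+1}$ is bad for $\lcm(L_j,k_{j+1}/q)$.
\end{enumerate}
Fix $C_1,\ldots,C_j$, and recall that $\CB''$ is a proportion $x^{-o(1)}$ of $\CB$. By Lemma~\ref{detect}, condition (i) fails with probability at most $x^{o(1)}H^{-1/2}$. By \eqref{spread} and Lemma~\ref{blocking}, condition (ii) fails with probability at most
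$$x^{o(1)}\sum_{k'}\frac1{k'}\sum_{q\text{ bad for }\lcm(L_j,k')}\frac1q\le x^{o(1)}M^{-3},$$
where $k'\le x^2$ runs over the possible values of $k_{j+1}/q$. Since $J\le M$, with probability $1-o(1)$ both conditions hold for every $j$. Suppose that they do, and suppose for a contradiction that $\chi_j$ is defined for every $j$. Put
$$\Phi(L,P)=\sum_{\chi\bmod L}\exp\bigl(-D_P(\chi)/H^{18}\bigr),$$
so that $1\le\Phi(L,P)\le L$. When $L\le e^M$, the characters with $D_P(\chi)\ge T$ contribute at most $e^{-2M}$, which is less than half of $\Phi(L,P)$.

First we enlarge the set of primes. Let $\CX$ be the set of $\chi$ modulo $L_j$ with $D_{P_{j+1}}(\chi)<T$. By (i) and the triangle inequality, the translates $\CX\chi_j^i$ for $0\le i<H$ are disjoint. For $\chi\in\CX$ and these $i$ we have
$$D_{P_j}(\chi\chi_j^i)\le\bigl(D_{P_j}(\chi)^{1/2}+H^{17/2}\bigr)^2\le D_{P_{j+1}}(\chi)+H^{18}.$$
Therefore
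\begin{equation}
\label{gain}
\Phi(L_j,P_j)\ge\frac H{2e}\,\Phi(L_j,P_{j+1}).
\end{equation}

Next we enlarge the modulus. The quotient $L_{j+1}/L_j$ is a product of at most $b$ distinct primes not dividing $L_j$. Write each character modulo $L_{j+1}$ as $\chi\psi$, with $\chi$ modulo $L_j$ and $\psi$ modulo this quotient. If the component of $\psi$ at some prime has order greater than $Y$, then (ii) gives $D_{P_{j+1}}(\chi\psi)>T$ for all $\chi$. There are at most $Y^{2b}$ other characters $\psi$, and each of them satisfies
$$\sum_{\chi\bmod L_j}\exp\bigl(-D_{P_{j+1}}(\chi\psi)/H^{18}\bigr)\le\Phi(L_j,P_{j+1}).$$
To see this, use $-|z-1|^2=z+z^{-1}-2$ to expand the exponential as $\sum_rc_r\,\chi\psi(r)$. Here $r$ runs over the rational numbers composed of primes of $P_{j+1}$, and the $c_r$ are nonnegative and independent of the characters. The sum over $\chi$ is then $\varphi(L_j)\sum_{r\equiv1\bmod L_j}c_r\psi(r)$, which is largest when $\psi$ is trivial. We conclude that
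\begin{equation}
\label{loss}
\Phi(L_{j+1},P_{j+1})\le2Y^{2b}\,\Phi(L_j,P_{j+1}).
\end{equation}

Since $H=MY^{2b}$, inequalities \eqref{gain} and \eqref{loss} show that $\Phi(L_j,P_j)$ drops by a factor of at least $e$ at each step. But $\log L_{J_0}\le3\LL J_0<J-J_0$, so $\Phi(L_J,P_J)<1$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix blocks for which the conclusions of Lemmas \ref{torsion} and~\ref{descent} hold, let $j$ be as in Lemma~\ref{descent}, and put $L=L_j$. Define $g$ by
$$g\equiv1\bmod\Lambda,\qquad g\equiv t/p_0\bmod\lcm(k_1,\ldots,k_j).$$
Suppose that $n_0\equiv g\bmod L$ is a product of distinct elements of $P_j$, and let $n=p_0n_0$. Then $n\equiv p_0\bmod m(p_0)$. Also $n\equiv t$ modulo $\Lambda_0$ and modulo each of $k_1,\ldots,k_j$, so \eqref{target} gives $n\equiv p\bmod m(p)$ for all $p\in P_j$. Thus (a) holds for any subset $P$ of $P_j$.

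To obtain (b) we start with $P=P_j$. As long as some character $\chi$ modulo $L$ is nontrivial on $P$ and has $D_P(\chi)<M^3$, we delete from $P$ the primes with $\chi(p)\ne1$. Each such step at least doubles the group of characters that are trivial on $P$, so there are at most $2M$ steps. If at most $H^{15}/8$ primes have been deleted before a step, then its character $\chi$ is quiet on $P_j$, and so has order at most $H^7$. Its values other than $1$ are then at distance at least $H^{-7}$ from $1$, and the step deletes at most $M^3H^{14}$ primes. By induction, at most $2M^4H^{14}\le H^{15}/8$ primes are deleted in all. In particular the final set $P$ has at least $M^3$ elements.

It remains to show that $\chi(g)=1$ whenever $\chi$ is trivial on the final set $P$. Every power of such a $\chi$ is quiet on $P_j$, and so $\chi$ has order at most $H^7$. If $\chi(g)\ne1$, then some prime $\ell$ divides both the order of $\chi$ and the order of $g$. By the definitions of $\CB'$ and $\CB''$, every prime factor of the order of $g$ is greater than $w$ and is not exceptional. A power of $\chi$ of order $\ell$, viewed as a character modulo $L_J$, now contradicts Lemma~\ref{torsion}. This proves the proposition, and with it Theorem~\ref{main}.
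\end{proof}

\end{document}
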